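\documentstyle[preprint,prl,aps]{revtex}

\begin{document}
\draft
\title{Growth of damage and the entropic index in the Bak-Sneppen model of evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the self-organized critical state of the one-dimensional Bak-Sneppen model is weakly sensitive to the initial conditions. Before saturation, the mean Hamming distance between two replicas driven by the {\it same} random numbers equals, within constant factors, the fraction of sites visited by the activity. It grows at least as $t^{3/8}$ and at most as $t^{1/2}$, so the reported exponent $0.32$ cannot be the asymptotic one. The entropic index $q$ and the dynamical exponent $z$, if either exists, satisfy $q=-z$ and $1\le z\le 5/3$.
\end{abstract}

Many slowly driven systems become scale invariant although no parameter is adjusted, a phenomenon called {\it self-organized criticality} \cite{btw}. The evolution model of Bak and Sneppen \cite{bs} is among its simplest examples. Tamarit, Cannas and Tsallis \cite{tct} asked how this model responds to a small perturbation, and found by simulation that the damage grows as $t^{0.32}$. Cafiero, Valleriani and Vega \cite{cvv} related the damage to the number of sites covered by the activity, and argued that correlations between the replicas lower its exponent. Tirnakli and Lyra \cite{tl} measured $0.32$ again, and observed that the replicas eventually become rotated copies of each other.

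Exact work has concerned a single replica. Maslov \cite{maslov} derived equations for the hierarchy of avalanches, and Meester and Znamenski \cite{mz} gave it a rigorous graphical representation. H\'enard recently proved that the avalanche transition is sharp and identified the stationary state \cite{h1}. For the one-sided model he also bounded the critical tail, by comparing moments and using the Paley-Zygmund inequality \cite{h2}; we use these two devices too. We know of no proof that the damage grows at all, and of no rigorous bounds like those below on the avalanche dimension. Here we supply both, for the protocol of Ref.~\cite{tct}.

Let us first recall the quantities involved. At the edge of chaos, the separation of nearby trajectories is described \cite{tpz} by
\begin{equation}
\Delta x(t)/\Delta x(0)=[1+(1-q)\lambda_q t]^{1/(1-q)},
\end{equation}
where $q$ is the index of the nonextensive entropy \cite{tsallis}. Growth as $t^\alpha$ with $\alpha>0$ is called {\it weak sensitivity}, and corresponds to $q=1-1/\alpha$. In a system of size $N$ the growth stops at a time $\tau\propto N^z$.

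The model has barriers $B_x\in[0,1]$ on a ring of $N$ sites. Each step selects the smallest barrier and replaces it and its two neighbors by three independent uniform numbers. Replica 1 is stationary. Replica 2 is obtained from it by exchanging the smallest barrier with that of a uniformly chosen site $j$. Both then use the same triple of numbers at each step. After $n$ steps, that is, at collective time $t=n/N$, their Hamming distance is
\begin{equation}
D=\frac1N\sum_x\left|B_x^{(1)}-B_x^{(2)}\right| .
\end{equation}
Below, $c$ and $C$ are positive constants which may change from line to line, $f\asymp g$ means $cg\le f\le Cg$, and $a\wedge r=\min(a,r)$. Integer parts are omitted.

Our result is the following. {\it There is a length $\ell(n)$, independent of $N$, with}
\begin{equation}
c\,(n/n')^{3/8}\le \ell(n)/\ell(n')\le C\,(n/n')^{1/2}\qquad(1\le n'\le n),
\label{ell}
\end{equation}
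{\it such that replica 1 updates on average $\asymp\ell(n)$ distinct sites in $n$ steps if $N\ge\ell(n)$, and}
\begin{equation}
c_\delta\,\ell(n)/N\le\langle D\rangle\le C\,\ell(n)/N .
\label{main}
\end{equation}
{\it The upper bound holds for all $n$ and $N$. The lower one holds, for each $\delta>0$, whenever $n\ge n_\delta$ and $N\ge n^\delta\ell(n)$.}

We shall study first one avalanche, then one stationary replica, and finally the pair. The main difficulty is to show that common random numbers do not always heal the damage.

We replace each barrier by its {\it label} $-\ln(1-B_x)$, so that new labels are unit exponentials. A {\it $u$-avalanche} starts with an update of a configuration whose labels are all at least $u$, and lasts until they all exceed the level $u$. Up to translation, it is a function of the random numbers alone. Started at the origin of the infinite chain, it updates an interval $A=[-L,X]$ of size $a$, whose law is symmetric under reflection. Put
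\begin{equation}
R=\langle a\rangle,\quad R_r=\langle a\wedge r\rangle,\quad m=\exp\int_0^uR,\quad m_r=\exp\int_0^uR_r .
\end{equation}
We use the following known facts \cite{maslov,mz,h1}. The level $u_c=\sup\{u:R<\infty\}$ is positive and finite, and below it $a$ has all moments. On a ring of $r$ sites the same random numbers produce the same avalanche until $r$ sites are covered; its size is $a\wedge r$ and its mean duration is $m_r$.

We also use the {\it graphical representation} \cite{mz}, which expresses the lack of memory of the exponential law. Suppose the initial labels are given thresholds $\theta_x$ plus independent unit exponentials. Let $T_u$ be the first time at which all labels exceed $u$, let $V_u$ be the set of sites updated until then, and put
\begin{equation}
W_u=\{x:\theta_x\le u\},\qquad I_u=W_u\cup V_u .
\end{equation}
As $u$ increases, each $y\in I_u$ starts at rate one an independent $u$-avalanche, of shape $A'$ and duration $S'$. This adds $y+A'$ to $V_u$ and $S'$ to $T_u$. The same rule generates an avalanche from $\{-1,0,1\}$. With common Poisson clocks, $I_u$ is monotone in the sets $W$ and additive under their unions. We write $\epsilon=u_c-u$. Primes on averages denote derivatives in $u$, and primes on random variables denote independent copies.

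Let us begin with the {\it mean size}. We have $R'=\langle G\rangle/2$, where $G$ is the sum of
$$\sum_{y\in A}|(y+A')\setminus A|=\sum_{x\in A'}|x|\wedge a$$
and of the same expression with $A$ and $A'$ exchanged. If $A'$ is listed by increasing $|x|$, starting from $k=0$, its $k$th point has $k/2\le|x|\le k$. Moreover, $\sum_{k<a'}k\wedge a+\sum_{k<a}k\wedge a'=aa'-a\wedge a'$. Hence $(aa'-a)/2\le G\le aa'$ (compare the translation estimate of Ref.~\cite{h1}).

Let $G_r$ be the corresponding gain of $\tilde a=a\wedge r$. If $a,a'\le r$, then $G_r\le G$. If $a,a'\ge r$, then $G_r=0$. If $a<r<a'$, then $G_r=a(r-a)$ and $G\ge a(a'-a)$. In all cases $G_r\le\tilde a\tilde a'$ and $G-G_r\ge(aa'-\tilde a\tilde a'-a)/2$. Thus
\begin{equation}
\frac{R^2-R}{4}\le R'\le\frac{R^2}{2},\qquad R_r'\le\frac{R_r^2}{2},\qquad R'-R_r'\ge\frac{R^2-R_r^2-R}{4}.
\label{ric}
\end{equation}
The middle inequality holds at all levels, uniformly in $r$, so $R$ must diverge as $u\to u_c$. Since $R\ge3$, integration gives $2/\epsilon\le R\le6/\epsilon$.

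Next come the {\it moments} $M_p=\langle X^p\rangle$. They satisfy
$$M_p'=\Big\langle\sum_{y=-L}^XF(y)\Big\rangle,\qquad F(y)=\max(X,y+X')^p-X^p .$$
Since $F$ is nondecreasing, the sum lies between $\int_{-L}^XF$ and $\int_{-L}^XF+F(X)$. Let $\Psi$ be the average of this integral over the exchange of $X$ and $L$, and put $\sigma=X+L=a-1$.

For $p=2$, $\Psi$ equals $\sigma X'^2/2+X'^3/3$ if $X'\le\sigma$, and $\sigma X'^2-\sigma^3/6$ otherwise. So $\Psi\le\sigma X'^2$. Also $\langle F(X)\rangle\le3M_2$.

For $p=8/3$ we claim that $\Psi\ge\sigma X'^p$. By homogeneity we may take $X'=1$. If $\sigma\ge1$, the integral is $\Phi(X)$, where $\Phi(x)=\int_0^1[(x+y)^p-x^p]\,dy$ is convex, so $\Psi\ge\Phi(\sigma/2)$. Direct evaluation gives $\Phi(1/2)>1.027$, and slopes greater than $1.95$ at $x=1/2$ and greater than $2$ at $x=1$. Hence $\Phi(x)\ge2x$ for $x\ge1/2$, as required.

If $\sigma\le1$, then
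$$2\Psi=\sum_{x=X,L}\Big\{\int_0^x[(1+y)^p+(1-y)^p]\,dy-\sigma x^p\Big\}.$$
The binomial series of the integrand has negative coefficients beyond $y^2$, so the integrand is at least $2+(2^p-2)y^2\ge2+4y^2$. H\"older's inequality and $X^3+L^3\ge\sigma^3/4$ give $\sigma(X^p+L^p)\le4^{1/6}(X^3+L^3)$. As $4^{1/6}<4/3$, the claim follows.

For $p=3$ the sum is at most $3X^2X'^2+3XaX'^2+aX'^3$, and $\langle Xa\rangle\le3M_2$. Altogether,
\begin{equation}
M_2'\le(R+2)M_2,\qquad M_{8/3}'\ge(R-1)M_{8/3},\qquad M_3'\le RM_3+12M_2^2 .
\label{mom}
\end{equation}

These inequalities force the moments to share {\it one length scale}. Let $\rho=M_{8/3}M_1^{-1/6}M_3^{-5/6}$. H\"older's inequality gives $\rho\le1$ and $\rho^6\le M_2^2/(M_1M_3)\le\rho^{6/5}$. Since $M_1=(R-1)/2$, Eqs.~(\ref{ric}) and (\ref{mom}) yield
$$(\ln\rho)'\ge R\,(1/12-5\rho^{6/5})-7/6 ,$$
so that $\rho\ge c$ on $[0,u_c)$. Define
\begin{equation}
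\xi=M_2/M_1,\qquad K=\xi/R\asymp\epsilon\xi,\qquad s=mK .
\end{equation}
Then $M_p\asymp R\xi^{p-1}$ for $p=2,\,8/3,\,3$. Integrating the first two inequalities of (\ref{mom}), we obtain
\begin{equation}
c\,[\xi(u)/\xi(v)]^2\le s(u)/s(v)\le C\,[\xi(u)/\xi(v)]^{8/3}\qquad(v\le u).
\end{equation}
We define $\ell(n)$ as $\xi(u)$ at the first level where $s(u)=n$. This proves (\ref{ell}).

We need some further scaling properties. The Paley-Zygmund inequality for the law biased by $X$ gives $\langle X;X\ge\xi/2\rangle\ge cR$. By Markov's inequality, there is then a constant $C_1$ with
\begin{equation}
\Pr(\xi/2\le a\le C_1\xi)\ge c/K .
\label{pz}
\end{equation}
Fix $v$ near $u_c$, and put $r=\xi(v)/4$ and $f=R_r/R$. Then $f(v)\le1-c$, while (\ref{ric}) gives $(\ln f)'\le[1-R(1-f)^2]/4$. Hence $f\le1/6$, and so $R_r\le1/\epsilon$, at some level $v'$ with $\epsilon(v')\asymp\epsilon(v)$. From there on, $R_r'\le R_r^2/2$ keeps $R_r\le2/\epsilon(v')$. By concavity in $r$,
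\begin{equation}
R_r(u)\le C\max[1,r/\xi(v)]\,R(v)\qquad\hbox{for all }r\hbox{ and all }u,v<u_c .
\label{trunc}
\end{equation}
For $v$ away from $u_c$ this is trivial.

Let $\Theta(r)=\sup_{u<u_c}\Pr(a\ge r)$. Equations (\ref{pz}) and (\ref{trunc}) give $\Theta(\xi/2)\asymp1/K$. An interval of size $r$ is enlarged at rate at most $2R_r$. By (\ref{trunc}), an avalanche counted in (\ref{pz}) therefore has probability at least $c$ of never growing again before $u_c$. Thus $\Theta(2C_1\xi)\le(1-c)\Theta(\xi/2)$, and $\Theta(r')/\Theta(r)\le C(r/r')^c$ for $r\le r'$.

Now let $x=\epsilon(v)/\epsilon(u)\ge1$. Since $R(u)\le CR_{\xi(u)}(u)$, Eq.~(\ref{trunc}) gives $\xi(u)/\xi(v)\ge cx$ for large $x$; for bounded $x$ this follows from the monotonicity of $M_2$. Together with (\ref{mom}) and the decay of $\Theta$, we get
\begin{equation}
x^2\le\frac{m(u)}{m(v)}\le x^6,\qquad cx\le\frac{\xi(u)}{\xi(v)}\le Cx^6,\qquad\frac{K(u)}{K(v)}\ge c\,x^c .
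\label{reg}
\end{equation}
Applying (\ref{pz}) and (\ref{trunc}) at a level where $\xi=2r$, we deduce, for $1\le r\le\xi(v)/2$ and $v\le u<u_c$,
\begin{equation}
\epsilon(v)R_r(u)\le C[r/\xi(v)]^c,\qquad K(v)\Pr(a_u\ge r)\ge c\,[\xi(v)/r]^c .
\label{small}
\end{equation}

Let us now turn to {\it durations on the ring}, with $N\ge\xi(u)$. By (\ref{reg}), $\int_0^u\langle a^2\rangle\le C\xi$. Since $R-R_N\le\langle a^2\rangle/N$, it follows that $m_N\asymp m$. An attached avalanche adds at most $a'$ sites, and at most $a'^2$ when summed over its origin. Therefore the duration $S$ and the size $a$ on the ring satisfy
$$\big(\langle Sa\rangle/m_N\big)'\le2\langle a^2\rangle,\qquad\big(\langle S^2\rangle/m_N\big)'=2\langle Sa\rangle .$$
Hence $\langle Sa\rangle\le Cm\xi$ and $\langle S^2\rangle\le Cms$.

An avalanche spends on average at most $m_r(u)$ steps with fewer than $r$ sites covered. For $r=\xi(v)$ this is at most $Cm(v)$, by (\ref{trunc}). So $\langle S\wedge s(v)\rangle\le m_r(u)+s(v)\Theta(r)\le Cm(v)$, and in particular
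\begin{equation}
\Pr(S>n)\le Cn^{-c}.
\label{tail}
\end{equation}

In the {\it stationary state}, let $\theta_x$ be the largest minimum selected since $x$ was last updated, or zero if there is none. Given the past selected sites and minima, the labels are $\theta_x$ plus independent unit exponentials \cite{mz}. Successive $u$-avalanches are independent and identically distributed up to translation, and the one containing the latest step is biased by its duration. It has covered the interval $W_u$ so far, its whole range is $I_u$, and it lasts $T_u$ more steps. Thus $\Pr(T_u<n)=\langle S\wedge n\rangle/m_N$ and $\Pr(|W_u|<r)\le m_r/m_N$. The preceding estimates give, for $n\ge1$,
\begin{equation}
\begin{array}{ll}
\langle|I_u|\rangle\le C\xi,\qquad&\Pr(|W_u|<r)\le C(r/\xi)^c,\\
\langle T_u\rangle\le Cs,&\Pr(T_u\le n)\le C(n/s)^c .
\end{array}
\label{stat}
\end{equation}
The mean number of labels below $u$ is at most $\int_0^u\langle|W_v|\rangle dv\le CK$. The current $v$-avalanche started from a minimum exceeding $u>v$ with probability $m_N(v)/m_N(u)$, and in that case $W_u=W_v$. So the mean number of jumps of $W$ in an interval of levels is at most the integral of $R$ over it.

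The {\it upper bound} in (\ref{main}) now follows. It is trivial if $N<\ell(n)$. Otherwise take the level $u$ defining $\ell(n)$. A site updated in $n$ steps lies in $I_u$ or in a later $u$-avalanche. By Lorden's inequality \cite{lorden}, the mean number of these avalanches is at most $n/m_N+\langle S^2\rangle/m_N^2\le CK$. By Wald's identity, replica 1 updates on average at most $C\xi$ sites.

For replica 2, condition also on $j$ and on the position $i$ and value $\mu\ge\theta_i$ of the initial minimum. The label moved to $i$ has threshold at least $\mu$. After one step, all thresholds are therefore at least $\theta_x$, except at the three sites around $j$. By additivity these add at most $R$ to $\langle|I_u|\rangle$, and the same bound holds. Apart from $i$ and $j$, only updated sites can be damaged, which proves the upper bound.

Conversely, take $s(u)=\eta n$ with $\eta$ a small constant. By (\ref{stat}), with probability at least $1/2$ the $u$-avalanche containing step $n$ began after time zero and has covered $\eta\xi(u)$ sites. So the mean number of sites updated by replica 1 is $\asymp\ell(n)$.

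We come to the {\it lower bound}. The idea is to compare the replicas at equal levels, not at equal times. Labels present in only one replica then keep the two clocks apart, and avalanches run at different times create more such labels.

Divide the levels into windows $[u_k,u_{k+1})$, and define
\begin{equation}
\lambda_k=\epsilon_k^{-\kappa},\qquad\epsilon_{k+1}=\epsilon_k/\lambda_k,\qquad r_k=\xi_k\lambda_k^{-H},\qquad g_k=r_k\lambda_k^{-2},
\end{equation}
where an index $k$ means evaluation at $u_k$. We choose first large constants $H$ and $J$, then a small $\kappa$ with $(1+\kappa)^{J+3}\le2$, and then $u_0$ close to $u_c$. Exponents written $O(1)$ do not depend on $\kappa$. Since $K_k\ge c\lambda_k^{c/\kappa}$, every quantity $\lambda_k^{O(1)}K_k^{-c}$ below is at most $C/\lambda_k$.

Let $k^*$ be the window containing the level which defines $\ell(n)$. We use only levels below $\bar u=u_{k^*+J+2}$. For $\kappa$ small in terms of $\delta$, and $n$ large, the hypothesis $N\ge n^\delta\ell(n)$ ensures that $\lambda\xi\le N/10$ at $\bar u$.

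We start from an event which creates some {\it initial damage}. Put $u_-=u_0-\epsilon_0$ and $d=\lceil g_0\rceil$. By (\ref{stat}), with probability at least $1/2$,
\begin{equation}
|W_{u_-}|\ge\xi_0/\lambda_0,\qquad|W_{u_0}|\le\lambda_0\xi_0,\qquad|W_{\bar u}|\le N/10 .
\label{typ}
\end{equation}
Given such thresholds, let $i$ be the center of $W_{u_-}$, and require the following.
\begin{itemize}
\item The site $j$ is farther than $N/4$ from $i$.
\item The labels at $i$, $i+1$ and $i+1+d$ lie respectively in the lowest, middle and highest third of $(u_-,u_0)$. All other labels exceed $u_0$.
\item The first triple exceeds $u_c$.
\item The next $6d-1$ triples make the activity walk to the right and then to the left, covering $[-3d,3d]$ around its origin. To this end, the labels to be selected lie in prescribed intervals below $u_-$, and all the others exceed $u_0$.
\end{itemize}
Replica 1 performs this walk from $i+1+d$, and replica 2 from $i+1$. Let $\Pr^*$ be the law obtained by conditioning the thresholds on (\ref{typ}) and then, given them, imposing these requirements. Then $\Pr\ge c_0\Pr^*$, with $c_0>0$ independent of $n$ and $N$.

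From now on we work under $\Pr^*$, and call the labels present at time $6d$ {\it initial}. Distinct labels are independent. Each replica has thresholds $\max(\theta_x,u_0)$, except near $j$, where they exceed $\bar u$ in any case. So the two replicas have the same law below $\bar u$. On $W_{\bar u}\setminus W_{u_0}$ they carry the same initial labels.

We regard labels as individuals. Each new one is written in both replicas, in general at different sites. For $h=1,2$, define $T^h_u$, $V^h_u$ and the interval $I^h_u$ by running replica $h$ from time $6d$. Let $\Lambda^h_u$ be the set of labels on $I^h_u$ at time $T^h_u$. A label is {\it private} if it lies in exactly one of these two sets, and $Z_u$ denotes the number of private labels. The two walks give $Z_{u_0}\ge g_0$, and jumps of $W$ do not decrease $Z$.

A label {\it fires} when $u$ reaches its value. If it lies in $\Lambda^h_u$, replica $h$ performs from its site the $u$-avalanche coded by the random numbers following $T^h_u$. The size $a^h_u$, duration $S^h_u$ and shape $A^h_u$ do not depend on which label fired. For fixed $u$, they have the usual law and are independent of everything up to the stopping time $T^h_u$.

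Let ${\cal F}_u\subset\Lambda^1_u\cup\Lambda^2_u$ be such that the membership of a label does not depend on its own value, provided that value is at least $u$. It may depend on all other labels, including future ones. Integrating over the value of each label, whose hazard rate is one, gives
\begin{equation}
\langle\hbox{number of firings of labels in }{\cal F}\rangle=\int\langle|{\cal F}_u|\rangle\,du .
\label{comp}
\end{equation}

We also need a {\it counting fact}. Let $I$ and $A$ be intervals with $|A|\ge2g$, and let $Y$ be any set. There are at most $4g+2$ values of $y$ for which $y+A$ meets $I$, does not contain $I$, and $(y+A)\cap I$ differs from $Y$ in fewer than $g$ sites. Indeed, $y+A$ misses the right or the left end of $I$. Two values $y,y'$ of the same kind give intersections differing in at least $|y-y'|\wedge|A|$ sites, so $|y-y'|<2g$.

Fix a window $k\le k^*+1$, drop the index $k$, and put $\Xi=\lambda_{k+1}\xi_{k+1}$. A firing is {\it large} if some replica performs an avalanche of size at least $r$, and {\it small} otherwise. We claim that the following six statements all hold, except with probability $C\lambda^{-c}$.

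(a) {\it For $k\le l\le k+J$ we have $|I^h_{u_l}|\le\lambda_l\xi_l$ and $|W_{u_l}|\ge\xi_l/\lambda_l$. Also, $W$ jumps at most $\lambda$ times in $[u_k,u_{k+J}]$.}

This follows from (\ref{stat}), monotonicity, and the bound on jumps. In the other estimates we count only firings compatible with (a). In particular, the intervals involved are at most $N/10$ long and behave as on a line.

(b) {\it The window contains a large firing.}

Given $W$, the large avalanches of replica 1 started from $W_{u_k}$ are Poisson in number. Their mean is at least $c\lambda^{cH-1}\ge c\lambda$, by (\ref{small}).

(c) {\it Over any part of the window without large firings, $Z$ loses at most half its value.}

An avalanche of size $a$ enlarges $I^h$ from at most $a$ origins. By (\ref{comp}) and (\ref{small}), some small firing enlarges $I^1$ or $I^2$ with probability at most $2\int R_r\le C\lambda^{-c}$.

Consider any other small firing, with $T^2\le T^1$, say. Suppose replica 2 overwrites $a$ labels, $b$ of them private (both numbers vanish if it does not move). A label which becomes common to the two sets must have been drawn after $T^2$, since an older one would have been common already. So at most $a$ labels become common, while at least $a-b$ cease to be. Hence $Z$ drops by at most $2b$.

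Summed over the origin, $b$ is at most $aZ$. The relative losses $2b/Z$ in the window therefore add up on average to at most $4\int R_r\le C\lambda^{-c}$. If their sum is at most $1/2$, (c) holds.

(d) {\it Put $w=K^{1/3}/\xi$, and let $\zeta$ be the least $g_l/8$ over the windows $k-J-3\le l\le k$. No large firing occurs within $w$ after $u_0$ or after a jump of $W$. At the remaining levels $u$ with $Z_{u-w}\ge\zeta$, the replicas never both perform an avalanche of size at least $g/4$.}

The first kind of firing has mean number at most $C\lambda w\,\Xi R_{k+1}/r\le\lambda^{O(1)}K^{-2/3}$. For the second kind, fix $u$ and put $v=u-w\ge u_0$. Let $E$ be the event that $Z_v\ge\zeta$, that both $|I^h_v|\le\Xi$, and that $W_u=W_v$.

Let $\nu_h$ count the labels of $\Lambda^h_v$ with values in $(v,u]$. Let $t_h(\nu)$ be the time reached from $T^h_v$ after $\nu$ successive $v$-avalanches. Then $T^h_u=t_h(\nu_h)$, unless one of these avalanches overwrites an unselected label in $(v,u]$ or leaves a new one. Given the history of that replica, each avalanche does so with probability at most $2R(v)w$. On $E$, the total probability of such an exception is thus at most $4\Xi R(v)w^2\le\lambda^{O(1)}K^{-1/3}$.

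Condition on the thresholds and on all labels, past and future, truncated at $v$. This fixes $E$ and the strictly increasing sequences $t_h$. The labels of $\Lambda^1_v\cup\Lambda^2_v$ then fall in $(v,u]$ independently, each with probability $1-e^{-w}$.

One replica holds at least $\zeta/2$ private labels. Their contribution to its count is binomial, and independent of the other labels in the union. It takes any given value with probability at most $C(\zeta w)^{-1/2}\le\lambda^{O(1)}K^{-1/6}$. At most $2K^{1/12}+1$ of its values bring $t_1(\nu_1)$ and $t_2(\nu_2)$ within $K^{1/12}$ of each other. Hence
\begin{equation}
{\Pr}^*\big(E,\ |T^1_u-T^2_u|\le K^{1/12}\big)\le\lambda^{O(1)}K^{-1/12}.
\label{apart}
\end{equation}

Let $\pi=4R(u)/g\le\lambda^{O(1)}/K$, which bounds $\Pr(a_u\ge g/4)$. Suppose that $E$ holds, that $T^2_u\le T^1_u$, and that $a^2_u\ge g/4$. At time $T^1_u$, the avalanche $A^2_u$ has either ended with size at least $g/4$, or is still running. In the latter case $T^1_u-T^2_u\le K^{1/12}$ or $S^2_u>K^{1/12}$.

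So an event determined at time $T^1_u$ has occurred, whose probability is at most $\lambda^{O(1)}K^{-c}$ by (\ref{tail}) and (\ref{apart}). The size $a^1_u$ is independent of this event. The other order of the clocks is symmetric. By (\ref{comp}), the mean number of forbidden firings is at most $\epsilon\,\Xi\,\pi\lambda^{O(1)}K^{-c}\le\lambda^{O(1)}K^{-c}$, which proves (d).

We say that a large firing in replica $h$ is a {\it takeover} if its avalanche covers all of $I^h$, and the firing label has already been overwritten in the other replica $o$ or is an initial label absent from $o$.

(e) {\it Suppose replica $h$ performs an avalanche of size at least $r$, while replica $o$ performs none or one smaller than $g/4$. Then the firing is a takeover, or it leaves $Z\ge g/2$.}

Let $\Lambda(y)$ be the new label set of $h$ when the origin is $y$. The set $\Lambda^o$ changes by fewer than $g/2$ labels. So we need only consider those $y$ for which $\Lambda(y)$ differs from the old $\Lambda^o$ by fewer than $g$ labels.

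If $y+A^h$ does not contain $I^h$, apply the counting fact, with $Y$ the sites of the private labels of $h$. It leaves at most $4g+2$ values of $y$.

If $y+A^h$ contains $I^h$, then $\Lambda(y)$ consists of at least $r>g$ new labels, and some of them lie in $\Lambda^o$. Hence $T^o>T^h$, and every noninitial label of $\Lambda^h$ has already been written in $o$. Fewer than $g$ labels of $\Lambda^h$ lie in $\Lambda^o$, and any other gives a takeover.

Thus at most $5g+2$ origins are exceptional. By (\ref{comp}) they fire with probability at most $Cg\int R/r\le C\lambda^{-2}\ln\lambda$.

After a takeover at $y$, we have $V^h_u=y+\tilde A_u$, where $\tilde A_u$ is the range of the $u$-avalanche coded by the random numbers used from that firing on. This remains true up to and including the first level at which $W_u\not\subset y+\tilde A_u$, which is a jump of $W$. We call this stretch of levels a {\it free phase}. During it the replicas may become shifted copies of each other, as seen in Ref.~\cite{tl}, and $Z$ may vanish. However, neither $\tilde A$ nor the entire trajectory of replica $o$ depends on the value of the firing label. So (\ref{comp}) applies to sets of origins defined through them.

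(f) {\it Every free phase begun in the window ends by $u_{k+J}$, and ends with $Z\ge g$.}

By (a), a longer phase requires $|\tilde A_{u_{k+J}}|\ge\xi_{k+J}/\lambda_{k+J}$. The mean number of firings with this property is at most
$$2\epsilon\,\Xi\,\lambda_{k+J}/K_{k+J}\le C\lambda^5K_{k+1}/K_{k+J}\le C/\lambda ,$$
by (\ref{reg}), if $J$ is large.

At the final level $u$, each site of $W_u$ updated by exactly one replica carries a private initial label in the other. For each of the at most $\lambda$ jumps of $W$, apply the counting fact to $W_u$, $\tilde A_u$ and $Y=V^o_u\cap W_u$. At most $Cg\lambda$ origins can lead to $Z<g$, and they fire with probability at most $C\lambda^{-1}\ln\lambda$. This proves (f).

For $u_0$ close to $u_c$, the sum of the errors $C\lambda_k^{-c}$ is below $1/4$. Assume that (a)--(f) hold in all windows $k\le k^*+1$. Follow the levels upward, opening a free phase at each takeover which is not already inside one. We show by induction over the firings that, outside free phases,
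\begin{equation}
Z_u\ge\frac18\min_{k-J-2\le l\le k}g_l\qquad(u\hbox{ in window }k).
\label{surv}
\end{equation}
Consider a large firing at a level $u$ outside the phases. By (d), $W$ has not jumped since $u-w\ge u_0$, so $u-w$ also lies outside the phases and (\ref{surv}) holds there. By (d), only one replica has an avalanche of size at least $g/4$. By (e), the firing opens a phase or leaves $Z\ge g/2$.

By (f), a phase begun in window $l$ ends within $J$ windows, with $Z\ge g_l$. Call $u_0$, the end of a phase, or a large firing which neither opens a phase nor lies in one, a {\it reset}. By (b), the last reset before a level outside the phases lies in the same window or in the preceding one. All firings since then are small, so (c) gives (\ref{surv}). In particular, {\it outside free phases no firing is large in both replicas.}

It remains to return to the {\it fixed time} $n$. Let $v$ be the first level with $s(v)=\eta n$, and put $u_+=u_{k^*+2}$. By (\ref{stat}) and stationarity, replica 1 has the following properties under $\Pr$, except with probability $C\eta^c+o(1)$ as $n\to\infty$.
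\begin{itemize}
\item $T_v<n<T_{u_+}$.
\item The $v$-avalanche containing step $n$ has by then covered at least $\eta\xi(v)$ sites.
\item At time $n$, at most $\eta\xi(v)/4$ labels lie below $u_+$. Here we use $K(u_+)=o(\ell(n))$.
\end{itemize}
Recall that $\Pr\ge c_0\Pr^*$, and that the replicas have the same law under $\Pr^*$. We may thus fix $\eta$ so that, for large $n$, both replicas have these properties with $\Pr^*$-probability at least $3/4$.

In each replica, step $n$ then belongs to a firing at a level in $(v,u_+]$, which has already covered $\eta\xi(v)$ sites. For large $H$ and $n$, this firing is large. If the two levels differ, single out the higher firing. If they coincide, they lie in a free phase, and we single out the takeover which opened it.

In either case, one replica evolves from the chosen firing until time $n$ as a translate, by the origin $y$, of a motion coded by the random numbers alone. This motion leaves at least $\eta\xi(v)$ new labels. The arrangement of labels in the other replica at time $n$ does not depend on the value of the firing label.

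Each new label occupies the same site in both replicas for at most one $y$. So at most two values of $y$ align half of them. By (\ref{comp}), these values fire with probability at most $C\int R/r$, taken over the last $J+3$ windows, and this tends to zero.

Thus, with $\Pr^*$-probability at least $1/3$, both $T^h_{u_+}$ exceed $n$, and at least $\eta\xi(v)/4$ sites carry two different labels, one of which is noninitial and exceeds $u_+$. This event and these sites are determined by the labels truncated at $u_+$. Given those, the corresponding barrier is uniform on an interval of length $e^{-u_+}$, independently of the other barrier at that site. Their mean distance is therefore at least $e^{-u_c}/4$, and
$$N\langle D\rangle\ge c_0\,e^{-u_c}\,\eta\,\xi(v)/48\ge c_\delta\,\ell(n).$$
This completes the proof of (\ref{main}).

Let us finally draw the consequences for $q$ and $z$. For every $\delta>0$ and large $N$, Eqs.~(\ref{ell}) and (\ref{main}) give, in collective time,
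\begin{equation}
c_\delta\,t^{3/8}\le\frac{\langle D\rangle(t)}{\langle D\rangle(1)}\le C_\delta\,t^{1/2}\qquad(1\le t\le N^{1-\delta}).
\end{equation}
The model is thus weakly sensitive, as proposed in Ref.~\cite{tct}. But the slope $0.32\pm0.01$, measured there and reproduced in Ref.~\cite{tl} on rings with $N\le1000$, cannot persist in large systems.

Define $\tau$ by $\ell(N\tau)\asymp N$. Then $\langle D\rangle\le C(t/\tau)^{3/8}$ for $t\le\tau$, and $\langle D\rangle\ge c_\delta(t/\tau)^{1/2}$ for $1\le t\le\tau N^{-\delta}$. So $\tau$ is the crossover time on a logarithmic scale, and
\begin{equation}
cN\le\tau\le CN^{5/3}.
\end{equation}
We have not proved that $\ln\ell(n)/\ln n$ converges, nor determined the height of the plateau. The bounds above need neither. The limit $\alpha$ of this ratio exists exactly when $z=\lim\ln\tau/\ln N$ does, and then $1/\alpha=1+z$ is the avalanche dimension. In that case
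\begin{equation}
q=-z,\qquad-5/3\le q\le-1 .
\end{equation}
The two indices, estimated separately in Ref.~\cite{tct} as $q=-2.1$ and $z=1.56$, are therefore a single exponent. The published numerical value $2.43(1)$ of the avalanche dimension \cite{pmb} corresponds to $q\simeq-1.43$. It would be interesting to know whether the damage follows the visited volume in higher dimensions too, where avalanche ranges are no longer intervals.

\begin{references}
\bibitem{btw} P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. {\bf 59}, 381 (1987).
\bibitem{bs} P. Bak and K. Sneppen, Phys. Rev. Lett. {\bf 71}, 4083 (1993).
\bibitem{tct} F. A. Tamarit, S. A. Cannas and C. Tsallis, Eur. Phys. J. B {\bf 1}, 545 (1998).
\bibitem{cvv} R. Cafiero, A. Valleriani and J. L. Vega, Eur. Phys. J. B {\bf 4}, 405 (1998); A. Valleriani and J. L. Vega, J. Phys. A {\bf 32}, 105 (1999).
\bibitem{tl} U. Tirnakli and M. L. Lyra, arXiv:cond-mat/0207233 (2002).
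\bibitem{maslov} S. Maslov, Phys. Rev. Lett. {\bf 77}, 1182 (1996).
\bibitem{mz} R. Meester and D. Znamenski, Ann. Probab. {\bf 31}, 1986 (2003); Commun. Math. Phys. {\bf 246}, 63 (2004).
\bibitem{h1} O. H\'enard, {\it Avalanche sharpness and the stationary state of the Bak-Sneppen model on ${\bf Z}^d$}, arXiv:2611.21862 (2026).
\bibitem{h2} O. H\'enard, {\it Critical avalanche tails in the one-dimensional anisotropic Bak-Sneppen model}, arXiv:2608.10992 (2026).
\bibitem{tpz} C. Tsallis, A. R. Plastino and W.-M. Zheng, Chaos Solitons Fractals {\bf 8}, 885 (1997).
\bibitem{tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{lorden} G. Lorden, Ann. Math. Statist. {\bf 41}, 520 (1970). For a renewal process with steps $S$, the mean overshoot of any level is at most $\langle S^2\rangle/\langle S\rangle$.
\bibitem{pmb} M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E {\bf 53}, 414 (1996).
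\end{references}

\end{document}
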